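\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ralg}{\mathbb R_{\mathrm{alg}}}
\newcommand{\bG}{\mathbf G}
\newcommand{\st}{\operatorname{st}}

\title{Milnor's isomorphism conjecture and definably compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every degree, the o-minimal isomorphism conjecture for definably compact groups is equivalent to Milnor's isomorphism conjecture for compact Lie groups. We also prove that Milnor's conjecture for any one real form of a complex linear algebraic group implies the Friedlander--Milnor conjecture for that group. Both results come from contracting the bar complex near a generic simplex. Up to degree $n$, the compact, complex reductive and definably compact cases all reduce to the compact simple Lie groups of rank at most $n$.
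\end{abstract}

\maketitle

\section{Introduction}

How much of the topology of a Lie group can be read off its multiplication table? Let $L$ be a connected Lie group and $L^\delta$ the underlying abstract group. Milnor's isomorphism conjecture \cite{Mi83}, which is due to Friedlander in the complex case, predicts that $BL^\delta\to BL$ induces isomorphisms in homology with finite coefficients. It holds for solvable groups \cite{Mi83}, for $\mathrm{SL}_r(\R)$ and $\mathrm{SL}_r(\C)$ in the stable range \cite{Su84}, and for many simple groups in degree two or three \cite{Sa86,DPS88}. See also \cite{FM84} and the survey \cite[Chap.\,5]{Kn01}.

We fix once and for all an integer $m\ge2$ and take homology with coefficients in $\Lambda=\Z/m\Z$. We say that $L$ satisfies \emph{Milnor's conjecture up to degree $n$} if $H_i(L^\delta)\to H_i(BL)$ is bijective for all $i\le n$.

Berarducci, Peterzil and Pillay \cite{BPP10} proposed an o-minimal counterpart in degree two, namely that finite central extensions of definably connected groups are automatically definable. Baro and Palac\'in \cite{BP24} expressed it as a comparison of definable and abstract cohomology. They proved it for solvable groups and, over real closed fields, reduced it to definably simple groups. Their formulation makes sense in any degree. Write $H^i_d(G,Z)$ for the cohomology computed with definable cochains.

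\begin{conj}
Let $G$ be a definably connected group in an o-minimal structure and let $Z$ be a finite $\Lambda$-module. Then $H^i_d(G,Z)\to H^i(G,Z)$ is bijective for all $i$.
\end{conj}

We call $G$ \emph{$n$-rigid} if this holds for all $Z$ and all $i\le n$, in the given structure and in all its elementary extensions.

For a simple group, rigidity seems to ask for much more than Milnor's conjecture. It concerns all real closed fields, and it forces a linear isoperimetric inequality in the bar complex (Remark \ref{R:Iso}). For complex groups there is no such gap, because the complex field is saturated; Beke \cite{Be05} used model-theoretic compactness to turn Friedlander's conjecture into an isoperimetric statement. The real field is far from saturated. Already in degree two, the criterion of \cite[Thm.\,2.10]{BPP10} for definably compact groups is in terms of the infinitesimal subgroup, which has no non-trivial real points. Our first result is that the gap is absent for compact groups too.

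To each simple factor of a definably connected group there corresponds a simple Lie group, its \emph{real model} (Fact \ref{F:Structure}). For a definably compact group all the real models are compact.

\begin{thm}[Theorem \ref{T:Main}]\label{T:1}
Let $G$ be a definably connected group in an arbitrary o-minimal structure, and suppose that the real model of each simple factor of $G$ is compact or complex. Then $G$ is $n$-rigid if and only if these Lie groups satisfy Milnor's conjecture up to degree $n$.
\end{thm}

In particular, a definably compact group $G$ over a saturated real closed field is $n$-rigid exactly when $G/G^{00}$ satisfies Milnor's conjecture up to degree $n$. In that case the homology of $G$ is that of $B(G/G^{00})$ in this range (Corollary \ref{C:Quotient}).

The same method links the real and complex cases of Milnor's conjecture, which have usually been treated one by one.

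\begin{thm}[Theorem \ref{T:Local}]\label{T:2}
Let $\bG$ be a connected linear algebraic group over the real algebraic numbers. If $\bG(\R)^\circ$ satisfies Milnor's conjecture up to degree $n$, then so does $\bG(\C)$.
\end{thm}

For example, the conjecture for either $\mathrm{SU}(2)$ or $\mathrm{SL}_2(\R)$ implies it for $\mathrm{SL}_2(\C)$. Finally, only finitely many compact groups matter in a given degree.

\begin{thm}[Theorem \ref{T:Rank}]\label{T:3}
Suppose that the centreless compact simple Lie groups of rank at most $n$ satisfy Milnor's conjecture up to degree $n$. Then so do all connected compact Lie groups and all connected complex reductive groups, and every group as in Theorem \ref{T:1} is $n$-rigid.
\end{thm}

These are transfer theorems, and we do not prove Milnor's conjecture itself. Moreover, Theorem \ref{T:1} leaves out the non-compact absolutely simple groups (Remark \ref{R:Noncompact}). Unconditionally, we obtain the o-minimal conjecture in all degrees for solvable groups (Corollary \ref{C:Sol}) and, using Sah's computations, in degree two for all groups in Theorem \ref{T:1} (Corollary \ref{C:Two}).

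Here is the idea of the proofs. If the homology of a real algebraic group is finite, then the bar complex can be contracted in such a way that the chain attached to a simplex is algebraic over that simplex. At a generic simplex the contraction is therefore given by Nash functions. These extend to infinitesimally close simplices over any real closed field, and also to nearby complex simplices. It remains to move a given cycle close to generic real simplices. The use of small simplices and universal homotopies goes back to Suslin \cite{Su84}, who obtained such homotopies at the identity from rigidity in $K$-theory. Here they are obtained at a generic point from the conjecture itself. That identities between Nash functions spread out from a generic point is a standard principle, used recently for Lie groups made discrete by Monod and Thom \cite{MT26}.

Section \ref{s:Gen} characterises rigidity, and Section \ref{s:Sol} reduces it to simple groups. Theorems \ref{T:2}, \ref{T:1} and \ref{T:3} are proved in Sections \ref{s:Local}, \ref{s:Compact} and \ref{s:Rank} respectively.

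\section{Generalities on definable cohomology}\label{s:Gen}

\subsection{Simplices and chains}
Let $\Gamma$ be an abstract group, and let $E_i(\Gamma)$ be the free $\Lambda$-module on $\Gamma^{i+1}$. With the boundary $\partial=\sum_j(-1)^jd_j$, where $d_j$ omits the $j$-th entry, this is a free $\Lambda[\Gamma]$-resolution of $\Lambda$. Its coinvariants form the complex $C_*(\Gamma)$ which computes $H_*(\Gamma)$. A basis of $C_i(\Gamma)$ is given by the \emph{$i$-simplices}, that is, the orbits $[g_0:\dots:g_i]$ under left translation. We identify such a simplex with the point $(g_0^{-1}g_1,\dots,g_0^{-1}g_i)$ of $\Gamma^i$. An $i$-cochain with values in a $\Lambda$-module $Z$ is a map from $i$-simplices to $Z$. Maps defined on simplices are extended linearly to chains.

Since $\Lambda$ is finite cyclic, every chain is a sum of simplices, possibly with repetitions. Its \emph{length} is the least number of terms in such a sum. Chains of bounded length are coded by tuples from $\Gamma$, and equalities between them are expressed by quantifier-free formulas in the language of groups.

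\begin{lemma}\label{L:Inj}
If $\Gamma$ is an elementary subgroup of $\Gamma'$, then $H_i(\Gamma)\to H_i(\Gamma')$ is injective for every $i$.
\end{lemma}

\begin{proof}
That a given cycle bounds a chain of length at most $s$ is a first-order condition on its entries.
\end{proof}

We say that $\Gamma$ is \emph{$n$-finite} if $H_i(\Gamma)$ is finite for all $i\le n$. This always refers to the abstract group, even when $\Gamma$ carries a topology.

\subsection{Definable contractions}
Let $G$ be a group definable in an o-minimal structure $M$. Parameters are allowed throughout. A cochain with finitely many values is \emph{definable} if its fibres are. A map from simplices to chains is \emph{definable} if its values have bounded length and are coded by a definable map.

\begin{definition}
A \emph{definable contraction of $G$ up to degree $n$} consists of definable maps $h$ and $p$, which attach to each simplex $\sigma$ of dimension $i\le n$ chains $h(\sigma)\in C_{i+1}(G)$ and $p(\sigma)\in C_i(G)$, such that $p$ takes finitely many values and
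\begin{equation}\label{E:Contr}
\sigma-p(\sigma)=\partial h(\sigma)+h(\partial\sigma).
\end{equation}
\end{definition}

The next result is close in spirit to \cite{Be05}.

\begin{prop}\label{P:Rigid}
The following are equivalent.
\begin{enumerate}
\item The group $G$ is $n$-rigid.
\item For $i\le n$, the cardinality of $H_i(G(N))$ is bounded independently of the elementary extension $N$ of $M$.
\item The group $G(N)$ is $n$-finite for every elementary extension $N$ of $M$.
\item The group $G$ has a definable contraction up to degree $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (4). The contraction extends to every $G(N)$, with the same values of $p$. A cycle $z$ is homologous to $p(z)$, which lies in a fixed finite module. This gives (3), and hence (2). If $f$ is a cocycle of degree at most $n$, then $f-f\circ p=f\circ h\circ\partial$ is a coboundary and $f\circ p$ is definable. If $f$ is definable and $f=b\circ\partial$ for some abstract cochain $b$, then $b'=b\circ p+f\circ h$ is definable and $b-b'=b\circ h\circ\partial$, so $f=b'\circ\partial$. This gives (1).

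Suppose that (2) fails in degree $i$, and let $\kappa$ be an infinite cardinal at least as large as $M$ and its language. By L\"owenheim--Skolem there is some $N$ such that both $N$ and $H_i(G(N))$ have cardinality $\kappa$. The latter group is a direct sum of cyclic groups, so $H^i(G(N),\Lambda)=\operatorname{Hom}(H_i(G(N)),\Lambda)$ has cardinality $2^\kappa$. There are only $\kappa$ definable cochains, so (1) fails.

It remains to deduce (4) from (2).

\begin{claim*}
Given $i\le n$ and $r$, there are an integer $s$ and a finite set $F$ of $i$-cycles of $G$ such that every $i$-cycle of length at most $r$ has the form $x+\partial w$, with $x\in F$ and $w$ of length at most $s$.
\end{claim*}

Otherwise, for every $s$ we find an infinite sequence $(x_a)$ of cycles of length at most $r$ such that no difference $x_b-x_a$ with $a<b$ bounds a chain of length at most $s$. Compactness then gives elementary extensions with arbitrarily many pairwise non-homologous cycles, contrary to (2). This proves the claim.

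In degree $0$ take $h=0$ and $p=\mathrm{id}$. Suppose that $h$ and $p$ are constructed below degree $i$, and for an $i$-simplex $\sigma$ put $c(\sigma)=\sigma-h(\partial\sigma)$. By \eqref{E:Contr} we have $\partial c(\sigma)=p(\partial\sigma)$, and this takes finitely many values $b_1,\dots,b_t$. Fix chains $c_j$ with $\partial c_j=b_j$. When $p(\partial\sigma)=b_j$, the chain $c(\sigma)-c_j$ is a cycle whose length is bounded independently of $\sigma$. The claim writes it as $x+\partial w$. Definable groups have definable choice \cite[Thm.\,7.2]{Ed03}, so, applying this to powers of $G$, we can choose $x$ and $w$ definably in $\sigma$. Set $p(\sigma)=c_j+x$ and $h(\sigma)=w$.
\end{proof}

\begin{remark}\label{R:Iso}
If $G$ is $n$-rigid, there is a constant $C$ such that every boundary $z$ of degree at most $n$ and length $r$ bounds a chain of length at most $Cr$. Indeed, $z=p(z)+\partial h(z)$, and $p(z)$ is one of finitely many boundaries.
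\end{remark}

\begin{remark}\label{R:Param}
Suppose that $M$ expands a real closed field and that $G$ is $\emptyset$-definable and $n$-rigid. By Lemma \ref{L:Inj}, condition (3) also holds over the prime model. So the contraction, and with it each cocycle $f\circ p$, can be taken $\emptyset$-definable.
\end{remark}

\section{Solvable groups and a reduction to simple groups}\label{s:Sol}

Proposition \ref{P:Rigid} turns rigidity into a finiteness property, and finiteness passes easily through spectral sequences. This extends the results of \cite{BP24} on solvable groups and simple factors to all degrees.

\begin{fact}[{\cite[Thm.\,4.1]{PPS00}, \cite[Thm.\,5.1]{PPS02}; see also \cite[Sec.\,1]{HPP11}}]\label{F:Structure}
Let $G$ be a definably connected group in an o-minimal structure. There are definable normal subgroups $1=G_0\le\dots\le G_t$ such that each $G_{j+1}/G_j$ is abelian, and either finite or definably connected, and such that $G/G_t$ is a direct product of definably simple groups. Each of these is definably isomorphic to $\mathbf S(R)^\circ$, where $R$ is a definable real closed field and $\mathbf S$ is a connected adjoint algebraic group which is defined and simple over the field $\Ralg$ of real algebraic numbers.
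\end{fact}

Here $^\circ$ denotes the semialgebraic identity component. The factors of $G/G_t$ are the \emph{simple factors} of $G$, and the Lie group $\mathbf S(\R)^\circ$ is the \emph{real model} of $\mathbf S(R)^\circ$. If the real model is a complex Lie group, then $\mathbf S(R)^\circ=\mathbf H(R(\sqrt{-1}))$ for a simple algebraic group $\mathbf H$ over $\overline{\mathbb Q}$.

\begin{lemma}\label{L:Ext}
Let $1\to A\to B\to C\to1$ be a definable exact sequence in an o-minimal structure, with $C$ definably connected and $A$ an $n$-finite group. Then $B$ is $n$-finite if and only if $C$ is.
\end{lemma}

\begin{proof}
The group $C$ has no proper subgroup of finite index \cite[Fact 2.6]{BP24}, so it acts trivially on the finite groups $H_q(A)$ for $q\le n$. Consider the Hochschild--Serre spectral sequence
\[
E^2_{p,q}=H_p(C,H_q(A))\Longrightarrow H_{p+q}(B).
\]
By universal coefficients, $E^2_{p,q}$ is finite whenever $H_p(C)$ is finite and $q\le n$. Hence $B$ is $n$-finite if $C$ is. Conversely, let $B$ be $n$-finite and argue by induction on $p\le n$. The differentials leaving $E^2_{p,0}=H_p(C)$ land in groups which are finite by induction, and $E^\infty_{p,0}$ is a quotient of $H_p(B)$. So $H_p(C)$ is finite.
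\end{proof}

\begin{prop}\label{P:Simple}
A definably connected group in an o-minimal structure is $n$-finite if and only if its simple factors are. The same holds for $n$-rigidity.
\end{prop}

\begin{proof}
A definably connected abelian group $A$ is divisible and has finite $m$-torsion \cite{St94}. So it is the direct sum of finitely many Pr\"ufer groups and a uniquely $m$-divisible group. The former have finite homology in each degree and the latter is $\Lambda$-acyclic. Thus $A$ is $n$-finite for every $n$, as are finite groups. With the notation of Fact \ref{F:Structure}, repeated use of Lemma \ref{L:Ext} shows that $G$ is $n$-finite if and only if $G/G_t$ is. The latter is $n$-finite if its factors are, by the same lemma, and the converse holds because the factors are retracts. For rigidity, apply this in each elementary extension and use Proposition \ref{P:Rigid}.
\end{proof}

\begin{cor}\label{C:Sol}
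A definably connected solvable group in an o-minimal structure is $n$-rigid for every $n$.\qed
\end{cor}

\section{Local contractions}\label{s:Local}

\subsection{A criterion for Milnor's conjecture}
We first show that it is enough to contract the simplices in one open set, however small and wherever it lies.

\begin{definition}
Let $L$ be a topological group and $i\ge1$. A \emph{local contraction of $L$ in degree $i$} consists of a non-empty open set $U\subseteq L^i$, a chain $p\in C_i(L)$, and maps $h:U\to C_{i+1}(L)$ and $h_j:d_j(U)\to C_i(L)$ for $0\le j\le i$, such that
\begin{equation}\label{E:Local}
\tau-p=\partial h(\tau)+\sum_{j=0}^i(-1)^jh_j(d_j\tau)\qquad\text{for all }\tau\in U.
\end{equation}
\end{definition}

\begin{prop}\label{P:Criterion}
If a connected Lie group $L$ has a local contraction in each degree $1\le i\le n$, then it satisfies Milnor's conjecture up to degree $n$.
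\end{prop}

\begin{proof}
Let $F$ be the homotopy fibre of $BL^\delta\to BL$. It is connected, since $BL$ is simply connected.

\begin{claim*}
The map $H_i(F)\to H_i(L^\delta)$ is zero for $1\le i\le n$.
\end{claim*}

A class in $H_i(F)$ is the image of a class $y\in H_i(Y)$ under a map $Y\to F$, where $Y$ is a finite connected simplicial complex of dimension at most $i$. The composite $Y\to BL^\delta$ corresponds to a homomorphism $\rho:\pi_1(Y)\to L$ whose flat bundle is topologically trivial. A section of this bundle is a continuous $\rho$-equivariant map $s:\widetilde Y\to L$ on the universal cover.

Take a local contraction in degree $i$ and a simplex $[a_0:\dots:a_i]\in U$. Replace $Y$ by an iterated barycentric subdivision. Each vertex $u$ then has a colour $c(u)\in\{0,\dots,i\}$, the dimension of the simplex whose barycentre it is in the last subdivision. The vertices of a simplex have distinct colours, and we order them accordingly. Define an equivariant map on the vertices of $\widetilde Y$ by
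\[
t(u)=s(u)\,a_{c(u)}.
\]
To a simplex $e$ of $Y$ with lift $(u_0,\dots,u_l)$ attach $\tau_e=[t(u_0):\dots:t(u_l)]$. This chain map induces $H_*(Y)\to H_*(L^\delta)$, because it comes from an equivariant augmentation-preserving map of the free complex $C_*(\widetilde Y)$ to the acyclic complex $E_*(L)$.

If $e$ has dimension $i$, the coordinates of $\tau_e$ are the elements $a_0^{-1}s(u_0)^{-1}s(u_j)a_j$. Since $Y$ is compact, the elements $s(u_0)^{-1}s(u_j)$ tend to $1$ uniformly as the subdivision is refined. So we may assume that $\tau_e\in U$ for every $i$-simplex $e$.

Write $y=\sum_e\lambda_ee$. The face $d_je$ carries all the colours except $j$. Hence the equation $\partial y=0$ splits into the equations $\sum_e\lambda_e\,d_je=0$, one for each $j$. They imply that
\[
\sum_e\lambda_e=0\qquad\text{and}\qquad\sum_e\lambda_e\,h_j(\tau_{d_je})=0\quad(0\le j\le i).
\]
Summing \eqref{E:Local} we get $\sum_e\lambda_e\tau_e=\partial\sum_e\lambda_eh(\tau_e)$, which proves the claim.

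Now let $1\le i\le n$ and suppose inductively that $H_j(F)=0$ for $0<j<i$. The Serre spectral sequence gives an exact sequence
\[
H_{i+1}(L^\delta)\longrightarrow H_{i+1}(BL)\longrightarrow H_i(F)\longrightarrow H_i(L^\delta)\longrightarrow H_i(BL)\longrightarrow0.
\]
By \cite[Thm.\,1]{Mi83}, the map $H_*(L^\delta)\to H_*(BL)$ is surjective in all degrees. Together with the claim, this shows that $H_i(F)=0$ and that $H_i(L^\delta)\to H_i(BL)$ is bijective.
\end{proof}

\subsection{Generic simplices}
For the rest of this section $\bG$ is a connected linear algebraic group over $\Ralg$. For a real closed field $R$ we write $G(R)=\bG(R)^\circ$. An inclusion of real closed fields induces an elementary inclusion of these groups, so Lemma \ref{L:Inj} applies to it. A chain-valued map is \emph{semialgebraic} if it is a finite $\Lambda$-linear combination of semialgebraic simplex-valued maps. A local contraction is semialgebraic if $U$, $h$ and the $h_j$ are.

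Let $k\subseteq R$ be real closed fields. A simplex $\sigma\in G(R)^i$ is \emph{generic over $k$} if its coordinates have transcendence degree $i\dim\bG$ over $k$. This does not depend on the order of the vertices, and it passes to faces. Generic simplices exist whenever $R$ has infinite transcendence degree over $k$. A $k$-semialgebraic subset of $G(R)^i$ containing a generic simplex is a neighbourhood of it, because its boundary has smaller dimension.

\begin{lemma}\label{L:Generic}
Let $k\subseteq R$ be real closed fields such that $H_i(G(k))\to H_i(G(R))$ is surjective for $i\le n$. Then one can attach to each simplex $\sigma$ of $G(R)$ of dimension $i\le n$ a chain $p_\sigma\in C_i(G(k))$ and a $k$-semialgebraic map $h_\sigma:G(R)^i\to C_{i+1}(G(R))$ with the following property. If $i\ge1$ and $\sigma$ is generic over $k$, then
\begin{equation}\label{E:Generic}
\tau-p_\sigma=\partial h_\sigma(\tau)+\sum_{j=0}^i(-1)^jh_{d_j\sigma}(d_j\tau)
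\end{equation}
for all $\tau$ in a $k$-semialgebraic open neighbourhood $U_\sigma$ of $\sigma$.
\end{lemma}

\begin{proof}
Let $k\langle\sigma\rangle$ be the real closure in $R$ of the field generated over $k$ by the coordinates of $\sigma$. It contains $k\langle d_j\sigma\rangle$ for every $j$. For $i\le n$, both maps in
\[
H_i(G(k))\longrightarrow H_i(G(k\langle\sigma\rangle))\longrightarrow H_i(G(R))
\]
are injective and their composite is surjective. So the first is bijective, and the relative homology of the pair $(G(k\langle\sigma\rangle),G(k))$ vanishes up to degree $n$.

We construct chains $h(\sigma)\in C_{i+1}(G(k\langle\sigma\rangle))$ and $p(\sigma)\in C_i(G(k))$ satisfying \eqref{E:Contr}, with no definability requirement. In degree $0$ take $h=0$ and $p=\mathrm{id}$. In degree $i$, the chain $\sigma-h(\partial\sigma)$ belongs to $C_i(G(k\langle\sigma\rangle))$, and its boundary $p(\partial\sigma)$ belongs to $C_{i-1}(G(k))$. It is a relative cycle, hence a relative boundary, and this gives $h(\sigma)$ and $p(\sigma)$.

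The field $k\langle\sigma\rangle$ is the definable closure of $k$ and $\sigma$. So each simplex occurring in $h(\sigma)$ is the value at $\sigma$ of a $k$-semialgebraic map $G(R)^i\to G(R)^{i+1}$. Let $h_\sigma$ be the corresponding combination of maps, and put $p_\sigma=p(\sigma)$. The set of $\tau$ satisfying \eqref{E:Generic} is $k$-semialgebraic and contains $\sigma$. If $\sigma$ is generic, it lies in the interior $U_\sigma$ of this set.
\end{proof}

\begin{theorem}\label{T:Local}
The following are equivalent.
\begin{enumerate}
\item The Lie group $G(\R)$ satisfies Milnor's conjecture up to degree $n$.
\item The group $G(\R)$ is $n$-finite.
\item The group $G(R)$ is $n$-finite for some real closed field $R$ of infinite transcendence degree.
\item The group $G(\R)$ has a semialgebraic local contraction in each degree $1\le i\le n$.
\end{enumerate}
If they hold, then $\bG(\C)$ satisfies Milnor's conjecture up to degree $n$.
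\end{theorem}

\begin{proof}
The classifying space of a connected Lie group has finite homology in each degree, so (1) implies (2). Clearly (2) implies (3), and (4) implies (1) by Proposition \ref{P:Criterion}.

Assume (3). Finitely many cycles represent the homology of $G(R)$ up to degree $n$, so Lemma \ref{L:Generic} applies to some $k\subseteq R$ of finite transcendence degree. Taking $\sigma$ generic over $k$, we see that \eqref{E:Generic} is a semialgebraic local contraction of $G(R)$ in degree $i$. The statement that the formulas involved define a local contraction, for some value of their parameters, is a first-order sentence over $\Ralg$. So it holds in $\R$, which gives (4).

Finally, assume (4). By Proposition \ref{P:Criterion}, it suffices to extend a semialgebraic local contraction of $G(\R)$ in degree $i$ to a local contraction of $\bG(\C)$. Let $k\subseteq\R$ be a countable real closed field over which it is defined, and choose $\sigma\in U$ generic over $k$. A $k$-semialgebraic map is real analytic near any generic point, by analytic cell decomposition. Thus the maps making up $h$ are analytic near $\sigma$, and those making up $h_j$ are analytic near $d_j\sigma$. Expand \eqref{E:Local} as
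\[
\sum_\nu\lambda_\nu F_\nu(\tau)=0,
\]
where $\lambda_\nu\in\Lambda$ and each $F_\nu$ is a $k$-semialgebraic map to $G(\R)^i$, analytic near $\sigma$. Sort the indices $\nu$ into classes according to the simplex $F_\nu(\sigma)$. In each class the coefficients add up to zero. Moreover, two maps in the same class agree on a $k$-semialgebraic set containing $\sigma$, so they have the same germ at $\sigma$.

Now $G(\R)^i$ is open in the set of real points of the smooth variety $\bG^i$. Hence all these analytic germs extend uniquely to holomorphic germs between powers of $\bG(\C)$, compatibly with the face maps. The extensions of the $F_\nu$ in one class still coincide. So the extensions of $h$ and the $h_j$ satisfy \eqref{E:Local} on a neighbourhood of $\sigma$ in $\bG(\C)^i$.
\end{proof}

Every connected compact Lie group has the form $G(\R)$ for some reductive $\bG$ over $\Ralg$, and every connected complex reductive group is $\bG(\C)$ for such a $\bG$. So the theorem applies to all of them.

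\section{Definably compact groups}\label{s:Compact}

We keep the notation of the previous section for the next statement.

\begin{theorem}\label{T:Transfer}
Suppose that $G(\R)$ is compact and $n$-finite. Then the map $H_i(G(\R))\to H_i(G(R))$ is bijective for every real closed field $R\supseteq\R$ and all $i\le n$. Consequently, $G(R)$ is $n$-finite for every real closed field $R$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:Inj} we only need surjectivity, and we may assume that $i\ge1$. Choose a countable real closed field $k\subseteq\R$ to which Lemma \ref{L:Generic} applies, and fix the data $p_\sigma$, $h_\sigma$ and $U_\sigma$ that it gives for real simplices.

Since $G(\R)$ is compact, the standard part is a homomorphism $\st:G(R)\to G(\R)$ defined on the whole group. Call a tuple $(g_0,\dots,g_l)$ in $G(R)$ \emph{good} if the real simplex $[\st g_0:\dots:\st g_l]$ is generic over $k$. Good tuples are stable under faces and under left translation by $G(R)$. So they span a subcomplex $E'_*$ of $E_*(G(R))$ consisting of free $\Lambda[G(R)]$-modules.

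\begin{claim*}
The complex $E'_*$ is a resolution of $\Lambda$.
\end{claim*}

Indeed, let $z$ be a cycle of the augmented complex. The standard parts of the entries of $z$ generate a countable field over $k$. Choose $a\in G(\R)$ generic over the real closure of this field. Placing $a$ in front of any tuple occurring in $z$ gives a good tuple. So the cone on $z$ with apex $a$ lies in $E'_*$, and its boundary is $z$. This proves the claim.

Therefore each class in $H_i(G(R))$ is represented by a cycle $z$ whose simplices all have generic standard part. For a simplex $\tau$ of $G(R)$ of dimension at most $n$, put
\[
H(\tau)=h_{\st\tau}(\tau)\qquad\text{and}\qquad P(\tau)=p_{\st\tau},
\]
where the semialgebraic map $h_{\st\tau}$ is evaluated in $R$. Suppose that $\sigma=\st\tau$ is generic. As $U_\sigma$ is an open neighbourhood of $\sigma$, we have $\tau\in U_\sigma(R)$, so \eqref{E:Generic} holds for $\tau$ by transfer. Since $\st$ commutes with faces, this equation reads
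\[
\tau-P(\tau)=\partial H(\tau)+H(\partial\tau).
\]
It follows that $z$ is homologous to $P(z)$, which is a cycle of $G(k)\subseteq G(\R)$.

For the last assertion, embed $R$ in a real closed extension of $\R$ and use Lemma \ref{L:Inj}.
\end{proof}

\begin{theorem}\label{T:Main}
Let $G$ be a definably connected group in an o-minimal structure $M$, and suppose that the real model of each simple factor of $G$ is compact or complex. Then $G$ is $n$-rigid if and only if these real models satisfy Milnor's conjecture up to degree $n$.
\end{theorem}

\begin{proof}
By Proposition \ref{P:Simple} we may assume that $G=\mathbf S(R)^\circ$, as in Fact \ref{F:Structure}. Every real closed field embeds in $R(N)$ for a sufficiently saturated elementary extension $N$ of $M$. So, by Proposition \ref{P:Rigid} and Lemma \ref{L:Inj}, the group $G$ is $n$-rigid if and only if $\mathbf S(R')^\circ$ is $n$-finite for all real closed fields $R'$. By Theorem \ref{T:Local}, the real model satisfies Milnor's conjecture up to degree $n$ if and only if this holds for $R'=\R$.

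It remains to pass from $\R$ to all $R'$. In the compact case this is Theorem \ref{T:Transfer}. In the complex case, suppose that $H_i(\mathbf H(K))$ is infinite for an algebraically closed field $K$ of characteristic zero. The same is then true for a countable algebraically closed subfield of $K$. This subfield embeds elementarily in $\C$ over $\overline{\mathbb Q}$, so $H_i(\mathbf H(\C))$ is infinite by Lemma \ref{L:Inj}.
\end{proof}

Recall that a definably connected group $G$ in a saturated o-minimal structure has a smallest type-definable subgroup $G^{00}$ of bounded index, and that $G/G^{00}$ is a connected compact Lie group \cite{BOPP05}.

\begin{cor}\label{C:Quotient}
Let $G$ be a definably compact, definably connected group in a sufficiently saturated o-minimal expansion $M$ of a real closed field, and put $L=G/G^{00}$. Then $G$ is $n$-rigid if and only if $L$ satisfies Milnor's conjecture up to degree $n$. In that case $H_i(G)\to H_i(BL)$ is bijective for all $i\le n$.
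\end{cor}

\begin{proof}
Let $A$ be the centre of $G$. Then $G/A$ is definably isomorphic to $K(M)$, where $K$ is the product of the real models of the simple factors of $G$ \cite{HPP11}. The projection of $K(M)$ onto its Lie quotient is $\st:K(M)\to K$ \cite{Pi04}. By \cite{Be07}, passage to the Lie quotient is exact on definably compact groups, and $A^{00}$ is divisible and torsion-free. So $L$ is a central extension of $K$ by the compact abelian Lie group $A/A^{00}$. By Lemma \ref{L:Ext}, applied in the real field, $L$ is $n$-finite if and only if $K$ is. The equivalence now follows from Proposition \ref{P:Simple} and Theorems \ref{T:Local} and \ref{T:Main}.

Suppose that these conditions hold. The map $A\to A/A^{00}$ is a homology isomorphism, as its kernel is $\Lambda$-acyclic. An embedding of $\R$ in $M$ gives a section of $\st$. Hence $\st$ is surjective on homology in all degrees, and by Theorem \ref{T:Transfer} it is bijective up to degree $n$. Its mapping cone is a complex of free $\Lambda$-modules which is acyclic up to degree $n+1$, so the same holds with coefficients in any $\Lambda$-module. Comparing the Hochschild--Serre spectral sequences of the two central extensions, we get $H_i(G)\cong H_i(L^\delta)\cong H_i(BL)$ for $i\le n$.
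\end{proof}

\begin{remark}\label{R:Noncompact}
Compactness enters the proof of Theorem \ref{T:Transfer} only to ensure that every simplex has a standard part. For a group such as $\mathrm{SL}_2(R)$ the argument handles the cycles with bounded entries and says nothing about the others. We do not know whether Milnor's conjecture for $\mathrm{SL}_2(\R)$ implies that $\mathrm{SL}_2$ is rigid in all degrees.
\end{remark}

\section{A reduction to groups of small rank}\label{s:Rank}

By Theorem \ref{T:Local}, Milnor's conjecture for a compact group only asks for an upper bound on its homology. In large rank such a bound is supplied by the Tits building.

\begin{theorem}\label{T:Rank}
Let $n\ge1$, and suppose that the centreless compact simple Lie groups of rank at most $n$ satisfy Milnor's conjecture up to degree $n$. Then so do all connected compact Lie groups and all connected complex reductive groups. Moreover, every group as in Theorem \ref{T:Main} is $n$-rigid.
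\end{theorem}

\begin{proof}
By Theorems \ref{T:Local} and \ref{T:Main}, it is enough to show that every connected compact Lie group $K$ is $n$-finite. We argue by induction on $\dim K$. By Proposition \ref{P:Simple} and the hypothesis, we may assume that $K$ is simple of rank $r>n$.

Let $\Delta$ be the Tits building of the complexification $K_\C$. It is $(r-2)$-connected by the Solomon--Tits theorem \cite[Chap.\,4]{AB08}. So the map from the equivariant homology $H_i^{K^\delta}(\Delta)$ to $H_i(K^\delta)$ is surjective for $i\le r-1$, and in particular for $i\le n$.

The group $K$ preserves types and is transitive on $K_\C/P$ for each parabolic subgroup $P$. Thus it has finitely many orbits of simplices. The stabilisers $K\cap P$ are connected compact groups of smaller dimension, so they are $n$-finite. The spectral sequence of the action \cite[Chap.\,VII]{Br82} now shows that $H_i^{K^\delta}(\Delta)$ is finite for $i\le n$.
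\end{proof}

\begin{cor}\label{C:Two}
Every group as in Theorem \ref{T:Main} is $2$-rigid. In particular, every abstract finite central extension of a definably compact, definably connected group is equivalent to a definable one.
\end{cor}

\begin{proof}
The compact simple groups of rank at most two have type $A_1$, $A_2$, $B_2$ or $G_2$. Their universal covers are perfect, and Sah \cite{Sa86} proved that the Schur multiplier of each is the conjugation-invariant part of $K_2(\C)$, which is uniquely divisible. So these covers are $2$-finite, and so are their centreless quotients by Lemma \ref{L:Ext}. Apply Theorems \ref{T:Local} and \ref{T:Rank}, for every $m$. The passage from cocycles to extensions is \cite[Lem.\,2.4]{BP24}.
\end{proof}

By Remark \ref{R:Param}, no new parameters are needed here when the structure expands a real closed field.

\begin{remark}
Fix $m$ and $n$. By Theorems \ref{T:Local} and \ref{T:Rank}, Milnor's conjecture up to degree $n$ for all connected compact groups amounts to the existence of finitely many semialgebraic identities of the form \eqref{E:Local}. The candidates can be enumerated, and each can be checked by Tarski's decision procedure. So, if the conjecture is true in that range, a finite computation verifies it, together with its complex reductive and definably compact versions.
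\end{remark}

\begin{thebibliography}{BOPP05}

\bibitem[AB08]{AB08} P. Abramenko and K. S. Brown, \emph{Buildings: theory and applications}, Grad. Texts in Math. 248, Springer, 2008.

\bibitem[BP24]{BP24} E. Baro and D. Palac\'in, \emph{Finite central extensions of o-minimal groups}, arXiv:2407.16440.

\bibitem[Be05]{Be05} T. Beke, \emph{Isoperimetric inequalities and the Friedlander--Milnor conjecture}, J. Reine Angew. Math. 587 (2005), 27--47.

\bibitem[Be07]{Be07} A. Berarducci, \emph{O-minimal spectra, infinitesimal subgroups and cohomology}, J. Symbolic Logic 72 (2007), 1177--1193.

\bibitem[BOPP05]{BOPP05} A. Berarducci, M. Otero, Y. Peterzil and A. Pillay, \emph{A descending chain condition for groups definable in o-minimal structures}, Ann. Pure Appl. Logic 134 (2005), 303--313.

\bibitem[BPP10]{BPP10} A. Berarducci, Y. Peterzil and A. Pillay, \emph{Group covers, o-minimality, and categoricity}, Confluentes Math. 2 (2010), 473--496.

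\bibitem[Br82]{Br82} K. S. Brown, \emph{Cohomology of groups}, Grad. Texts in Math. 87, Springer, 1982.

\bibitem[DPS88]{DPS88} J. L. Dupont, W. Parry and C.-H. Sah, \emph{Homology of classical Lie groups made discrete, II}, J. Algebra 113 (1988), 215--260.

\bibitem[Ed03]{Ed03} M. J. Edmundo, \emph{Solvable groups definable in o-minimal structures}, J. Pure Appl. Algebra 185 (2003), 103--145.

\bibitem[FM84]{FM84} E. M. Friedlander and G. Mislin, \emph{Cohomology of classifying spaces of complex Lie groups and related discrete groups}, Comment. Math. Helv. 59 (1984), 347--361.

\bibitem[HPP11]{HPP11} E. Hrushovski, Y. Peterzil and A. Pillay, \emph{On central extensions and definably compact groups in o-minimal structures}, J. Algebra 327 (2011), 71--106.

\bibitem[Kn01]{Kn01} K. P. Knudson, \emph{Homology of linear groups}, Progr. Math. 193, Birkh\"auser, 2001.

\bibitem[Mi83]{Mi83} J. Milnor, \emph{On the homology of Lie groups made discrete}, Comment. Math. Helv. 58 (1983), 72--85.

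\bibitem[MT26]{MT26} N. Monod and A. Thom, \emph{Lie groups are countably representable}, arXiv:2610.18464.

\bibitem[PPS00]{PPS00} Y. Peterzil, A. Pillay and S. Starchenko, \emph{Definably simple groups in o-minimal structures}, Trans. Amer. Math. Soc. 352 (2000), 4397--4419.

\bibitem[PPS02]{PPS02} Y. Peterzil, A. Pillay and S. Starchenko, \emph{Linear groups definable in o-minimal structures}, J. Algebra 247 (2002), 1--23.

\bibitem[Pi04]{Pi04} A. Pillay, \emph{Type-definability, compact Lie groups, and o-minimality}, J. Math. Log. 4 (2004), 147--162.

\bibitem[Sa86]{Sa86} C.-H. Sah, \emph{Homology of classical Lie groups made discrete, I. Stability theorems and Schur multipliers}, Comment. Math. Helv. 61 (1986), 308--347.

\bibitem[St94]{St94} A. Strzebonski, \emph{Euler characteristic in semialgebraic and other o-minimal groups}, J. Pure Appl. Algebra 96 (1994), 173--201.

\bibitem[Su84]{Su84} A. A. Suslin, \emph{On the $K$-theory of local fields}, J. Pure Appl. Algebra 34 (1984), 301--318.

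\end{thebibliography}

\end{document}
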